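\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newcommand{\bdy}{\partial}
\newcommand{\Gs}{\mathbb{G}_\sigma}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Essential surfaces for almost alternating knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A checkerboard surface is determined by a signed plane graph. We show that the surface is essential if the graph has no loops, all edges but one have the same sign, and the remaining edge lies on no cycle of length two or three. It follows that every non-trivial almost alternating knot, and every prime knot of Turaev genus one, bounds a non-orientable essential surface, unless the knot or its mirror image is positive or almost positive. This proves the Neuwirth conjecture for these knots.
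\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In 1956, Aumann proved that the checkerboard surfaces of a reduced alternating knot diagram are essential \cite{aumann}. A few years later, Neuwirth conjectured that one consequence of this theorem holds for all knots \cite{neuwirth}. In the formulation of \cite{ozawa-rubinstein}, the \emph{Neuwirth conjecture} says that every non-trivial knot $K \subset S^3$ is a non-separating curve on some closed surface that meets the exterior $E(K)$ in an incompressible, boundary-incompressible surface.

The connection is as follows. A connected spanning surface $F$ for a link $L$ has a regular neighborhood $N(F)$ with $L \subset \bdy N(F)$. We call $F$ \emph{essential} if $\bdy N(F) \cap E(L)$ is incompressible and boundary-incompressible in $E(L)$. (A disk counts as essential.) When $F$ is non-orientable, $\bdy N(F) \smallsetminus L$ is connected. Hence a knot that bounds a non-orientable essential surface satisfies the conjecture.

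This paper finds such surfaces for knots that are one step away from alternating. We call a knot \emph{almost alternating} if it has a diagram that becomes alternating after at most one crossing change \cite{adams}. It is \emph{positive} if it has a diagram with no negative crossings, and \emph{almost positive} if it has a diagram with exactly one.

\begin{theorem}\label{thm:neuwirth}
Let $K$ be a non-trivial almost alternating knot, or a prime knot of Turaev genus one. Suppose that neither $K$ nor its mirror image is positive or almost positive. Then $K$ bounds a non-orientable essential surface. In particular, $K$ satisfies the Neuwirth conjecture.
\end{theorem}

Some exception is needed for the first conclusion. The torus knot $T(3,5)$ is almost alternating \cite{adams}. The only connected, two-sided essential surfaces with boundary in its exterior are the fiber and the cabling annulus. The first has connected boundary and the second has odd slope, so $T(3,5)$ bounds no non-orientable essential surface. The Neuwirth conjecture itself is not expected to have exceptions, and in that respect Theorem \ref{thm:neuwirth} is a partial result: we do not settle the conjecture for the excluded knots.

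The excluded knots are strongly quasipositive up to mirror image \cite{rudolph:positive, fll}, so their smooth slice genus equals their Seifert genus \cite{rudolph:slice}. This gives a statement whose hypothesis on signs has disappeared.

\begin{corollary}\label{cor:slice}
The Neuwirth conjecture holds for every almost alternating knot, and every prime knot of Turaev genus one, whose smooth slice genus is less than its Seifert genus.
\end{corollary}

Theorem \ref{thm:neuwirth} rests on a criterion for checkerboard surfaces. Let $\Gamma \subset S^2$ be a connected graph with a sign on each edge. Place a disk at every vertex and a half-twisted band along every edge, with handedness given by the sign. The result is a surface $F(\Gamma)$. The two checkerboard surfaces of a connected diagram are $F(\Gamma)$ and $F(\Gamma^*)$, where $\Gamma$ is the \emph{Tait graph} and $\Gamma^*$ is its dual with all signs reversed. The diagram is alternating exactly when all edges of $\Gamma$ have one sign.

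\begin{theorem}\label{thm:essential}
Let $\Gamma$ be a connected, signed plane graph without loops. Suppose that all edges have the same sign, except possibly for one edge that lies on no cycle of length $2$ or $3$. Then $F(\Gamma)$ is essential.
\end{theorem}

The criterion extends to state surfaces. A \emph{state} $\sigma$ chooses the $A$-- or $B$--resolution at each crossing of a diagram. The resulting circles bound disjoint disks below the projection sphere, and adding a half-twisted band at each crossing gives a surface $S_\sigma$. The \emph{state graph} $\Gs$ has a vertex for each circle and an edge, labeled $A$ or $B$, for each crossing.

\begin{corollary}\label{cor:states}
Let $\sigma$ be a state of a connected diagram, such that $\Gs$ has no loops. Suppose that in each block of $\Gs$ all edges have the same label, except possibly for one edge that lies on no cycle of length $2$ or $3$. Then $S_\sigma$ is essential.
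\end{corollary}

The case of Corollary \ref{cor:states} with no exceptional edges is a theorem of Ozawa \cite{ozawa}. It implies the Neuwirth conjecture for semi-adequate knots that are neither positive nor negative. Ozawa and Rubinstein proved the conjecture for Montesinos knots and for several other families \cite{ozawa-rubinstein}. Their work includes a criterion for checkerboard surfaces with twisting of both signs, in which every band carries at least two half-twists. For orientable $F(\Gamma)$, Theorem \ref{thm:essential} follows from the quasipositivity criterion of Feller, Lewark, and Lobb \cite{fll}. That argument does not reach the non-orientable surfaces needed here. Kindred has studied related measures of how essential a spanning surface is \cite{kindred}. In the opposite direction, Dunfield found a hyperbolic knot that bounds no non-orientable essential surface \cite{dunfield}.

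Our proof is an induction by Murasugi sums. Ozawa \cite{ozawa} and Futer \cite{futer} decompose a state surface in this way at the cut vertices of its graph. We use the cut vertices of two auxiliary graphs, which record the overpasses and the underpasses of the diagram. If either has a cut vertex, we split off an alternating summand. If neither does, an argument of Whitehead \cite{whitehead, stallings} rules out compressions. Removing summands from almost alternating surfaces also figures in the work of Goda, Hirasawa, and Yamamoto on fiber surfaces \cite{ghy}.

\section{Proof}\label{sec:proof}

A spanning surface $F$ is a \emph{Murasugi sum} of $F_1$ and $F_2$ if some sphere meets $F$ in a disk, and $F_1$ and $F_2$ are the intersections of $F$ with the two closed balls bounded by that sphere. Boundary connected sum is a special case. We will use the following theorem of Ozawa \cite{ozawa}, due to Gabai for Seifert surfaces \cite{gabai}.

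\begin{theorem}[Gabai, Ozawa]\label{thm:sum}
A Murasugi sum of two essential spanning surfaces, orientable or not, is essential.
\end{theorem}

We first set up the auxiliary graphs. Let $\Gamma$ be a connected signed plane graph with at least one edge, let $F = F(\Gamma)$, and let $L = \bdy F$. Let $R \subset S^2$ be a regular neighborhood of $\Gamma$. We may take $N(F) = R \times [-1,1]$. Let $M$ be the closure of $S^3 \smallsetminus N(F)$. The sphere $S^2 \times \{0\}$ meets $M$ in a family $\Phi$ of disks, one for each face of $\Gamma$. The curves $\bdy \Phi$ cut $\bdy M$ into an upper and a lower half, each of which we identify with $R$.

Along each edge of $\Gamma$, one strand of $L$ runs diagonally across the top of the band $R$, and the other runs across the bottom. Consecutive edges at a vertex form a \emph{corner}, where a strand of the first edge is joined to a strand of the second. If the two edges have the same sign, one of these strands is on top and the other is on the bottom, and we arrange that $L$ crosses $\bdy \Phi$ once at this corner. If the signs differ, both strands lie in the same half, and we push $L$ into that half.

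Thus $L$ cuts each half of $\bdy M$ into \emph{regions}. Define $\Gamma_+$ to have a vertex for each region of the upper half, and an edge for each component of $L$ in the upper half, joining the regions on its two sides. Define $\Gamma_-$ in the same way from the lower half. When all signs agree, every strand separates the two ends of its band, and so $\Gamma_+ = \Gamma_- = \Gamma$.

The following lemma is a version of Whitehead's cut vertex lemma.

\begin{lemma}\label{lemma:whitehead}
Suppose that all regions are disks, and that $\Gamma_+$ and $\Gamma_-$ have no loops and no cut vertices. Then $F$ is essential.
\end{lemma}

\begin{proof}
We claim that every properly embedded disk $\Delta \subset M$ whose boundary is essential in $\bdy M$ meets $L$ at least twice. If not, choose $\Delta$ in general position with $|\bdy \Delta \cap L| \leq 1$, so as to minimize $|\bdy \Delta \cap \bdy \Phi|$. An innermost disk argument removes the closed curves of $\Delta \cap \Phi$ without changing $\bdy \Delta$.

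Suppose that $\Delta$ misses $\Phi$. Then $\bdy \Delta$ lies in one half of $\bdy M$. If it misses $L$, it lies in a disk region and is inessential. If it meets $L$ once, then an arc of $L$ has the same region on both sides, and this gives a loop in $\Gamma_\pm$. Both outcomes are impossible.

So $\Delta \cap \Phi$ contains arcs, and these cut off at least two outermost disks from $\Delta$. One of these disks meets $\bdy \Delta$ in an arc $a$ that misses $L$. This arc lies in a single region $U$, say of the upper half, and both of its endpoints lie on the same disk of $\Phi$. The sides of $U$ alternate between arcs of $L$ and segments of $\bdy \Phi$.

If the endpoints of $a$ lie on different segments, close up $a$ with an arc in $\Phi$. This gives a simple closed curve in $S^2$ that meets no region except $U$, and has an arc of $L \cap \bdy U$ on each side. Since $\Gamma_+$ has no loops, each side contains a region other than $U$. Then $U$ is a cut vertex, contrary to hypothesis. If the endpoints lie on the same segment, then $a$ cuts off a subdisk of $U$ that misses $L$. Pushing $\bdy \Delta$ across this subdisk reduces $|\bdy \Delta \cap \bdy \Phi|$ and leaves $\bdy \Delta \cap L$ unchanged. This contradiction proves the claim.

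Now assume that $F$ is not a disk, and let $S = \bdy N(F) \cap E(L)$. Being the horizontal boundary of an $I$--bundle over $F$, the surface $S$ has no compression or boundary-compression into $N(F)$. No component of $L$ bounds a disk in $\bdy N(F)$, so an essential curve in $S$ is essential in $\bdy M$. By the claim, $S$ has no compression into $M$. Finally, a boundary-compressing disk in $M$ meets the annular neighborhood of $L$ in $\bdy M$ along one arc. If that arc crosses its annulus, we get a disk that meets $L$ once. Its boundary is non-separating, and this contradicts the claim. Otherwise, we may push the arc into $S$, and the incompressibility of $S$ shows that the boundary-compression is trivial.
\end{proof}

The next lemma supplies the Murasugi sums.

\begin{lemma}\label{lemma:deplumb}
Let $x, u, u'$ be distinct vertices of $\Gamma$. Let $f = xu$ and $e = uu'$ be edges of opposite signs that form a corner at $u$. Suppose that $\Gamma = X \cup Y$, where $X$ and $Y$ are connected subgraphs, $X \cap Y = \{x, u'\}$, and $Y$ contains $e$ and $f$. Let $X'$ be the signed plane graph obtained from $X \cup e \cup f$ by contracting $e$ and $f$. Then $F(\Gamma)$ is a Murasugi sum of $F(X')$ and $F(Y)$.
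\end{lemma}

\begin{proof}
Let $P \subset F(\Gamma)$ be the disk formed by the vertex disks at $x, u, u'$ and the bands along $f$ and $e$. Rotate the disk at $u$ by the angle $\pi$ about the arc $f \cup e$. This adds half-twists of opposite handedness to the two bands. Since $f$ and $e$ have opposite signs, one direction of rotation untwists both. After this isotopy, $P$ lies in $S^2$.

Because $f$ and $e$ form a corner, all the other bands at $u$ start on the same side of $f \cup e$. The rotation therefore drags all of them through the same side of $S^2$, say the lower side. They now leave $P$ along its opposite edge, curl underneath $P$, and continue as before. The isotopy takes place near $u$, $e$ and $f$, and does not disturb the part of the surface that comes from $X$.

Outside $P$, the parts of the surface that come from $X$ and from $Y$ lie over disjoint subsets of $S^2$. Keeping $P$ fixed, push the first part above $S^2$ and the second part below. Now $S^2$ meets the surface exactly in $P$. The upper summand is $F(X')$, with $P$ as the disk at the contracted vertex. Undoing the rotation shows that the lower summand is $F(Y)$.
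\end{proof}

These two lemmas are enough to prove the criterion.

\begin{proof}[Proof of Theorem \ref{thm:essential}]
We induct on the number of edges. If $\Gamma$ has at most one edge, then $F(\Gamma)$ is a disk. If $\Gamma$ has a cut vertex, then $F(\Gamma)$ is a boundary connected sum of the surfaces of two smaller subgraphs. Both satisfy the hypotheses, so Theorem \ref{thm:sum} applies. Hence we may assume that $\Gamma$ has at least two edges and no cut vertex. In particular, every face is bounded by a cycle. If all signs agree, then $\Gamma_+ = \Gamma_- = \Gamma$, and Lemma \ref{lemma:whitehead} finishes the proof.

Otherwise, let $e = uu'$ be the exceptional edge. The upper strand of $e$ runs from a corner at $u$ to a corner at $u'$. Let $f = xu$ and $g = u'y$ be the other edges of these two corners. Since $\Gamma$ has no loops, and $e$ lies on no cycle of length $2$ or $3$, the four vertices $x, u, u', y$ are distinct. For the same reason,
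\begin{equation}\label{eq:noedge}
\text{no edge of $\Gamma$ joins $x$ to $u'$, or $u$ to $y$.}
\end{equation}

The two corners just named are the only ones at which two upper strands meet. So the upper strands of $f$, $e$, $g$ form a single arc, and every other upper strand is an arc by itself. To find the regions, start with one arc across each band, so that the regions are the vertex disks. Now join the arcs of $f$ and $e$ at their corner, and push the junction off $\bdy R$. This opens a thin strip along $\bdy R$ that connects the region of $x$ to the region of $u'$. Likewise, joining the arcs of $e$ and $g$ connects the region of $u$ to the region of $y$.

It follows that all upper regions are disks. The graph $\Gamma_+$ is obtained from $\Gamma$ by identifying $x$ and $u'$ to a vertex $p$, identifying $u$ and $y$ to a vertex $q$, and replacing $f, e, g$ by a single edge $pq$. By \eqref{eq:noedge}, $\Gamma_+$ has no loops. The lower half and $\Gamma_-$ have the same description, in terms of the other two corners next to $e$.

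If neither $\Gamma_+$ nor $\Gamma_-$ has a cut vertex, we are done by Lemma \ref{lemma:whitehead}. By symmetry, suppose that $\Gamma_+$ has a cut vertex $z$. If $z \neq p, q$, then up to parallel edges $\Gamma_+ - z$ is a quotient of the connected graph $\Gamma - z$, which is impossible. So $z$ is $p$ or $q$, and by symmetry we take $z = p$. The graph $\Gamma_+ - p$ is obtained from $\Gamma - \{x, u'\}$ by identifying $u$ with $y$. As it is disconnected, $\Gamma - \{x,u'\}$ has a component $C$ that contains neither $u$ nor $y$.

Let $X$ be the union of $C$, the vertices $x$ and $u'$, and the edges joining these vertices to $C$. It is connected, because $\Gamma$ has no cut vertex. Let $Y = \Gamma - C$, which is connected and contains $e$ and $f$. By Lemma \ref{lemma:deplumb}, $F(\Gamma)$ is a Murasugi sum of $F(X')$ and $F(Y)$. The graph $X'$ has edges of only one sign, and it has no loops because no edge of $X$ joins $x$ to $u'$. The graph $Y$ inherits the hypotheses from $\Gamma$. Both have fewer edges than $\Gamma$. By induction both summands are essential, and by Theorem \ref{thm:sum} so is $F(\Gamma)$.
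\end{proof}

\begin{remark}
The condition on short cycles cannot be dropped. If the exceptional edge lies on a face with two or three sides, then the corresponding disk of $\Phi$ meets $L$ zero times or once, respectively.
\end{remark}

\begin{proof}[Proof of Corollary \ref{cor:states}]
We use the decomposition from \cite{ozawa, futer}. If a state circle has crossings on both sides, then it is a cut vertex of $\Gs$, and $S_\sigma$ is a Murasugi sum along its disk of two smaller state surfaces. If there is no such circle, then $S_\sigma = F(\Gs)$, where the labels $A$ and $B$ become the two signs, and any cut vertex gives a boundary connected sum. Thus $S_\sigma$ is an iterated Murasugi sum of the surfaces $F(\Gamma)$, as $\Gamma$ runs over the blocks of $\Gs$. Now apply Theorems \ref{thm:essential} and \ref{thm:sum}.
\end{proof}

To apply the criterion, we need a diagram with no short cycles through the exceptional edge. The next lemma follows the work of Dasbach and Lowrance on the Jones polynomial \cite{dasbach-lowrance}, and its main step is the untongue move used by Tsukamoto \cite{tsukamoto}. We include the argument for completeness. Recall that a flype moves an edge of the Tait graph past a subgraph that is in series or in parallel with it. The subgraph is turned over, and all signs are preserved.

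\begin{lemma}\label{lemma:minimal}
Among the diagrams of a knot $K$ that are alternating or one crossing change from alternating, let $D$ have the fewest crossings. Let $\Gamma$ be its Tait graph. Then $\Gamma$ and $\Gamma^*$ have no loops. If $D$ is not alternating and $\Gamma$ has no cut vertex, then in at least one of $\Gamma$ and $\Gamma^*$ the exceptional edge lies on no cycle of length $2$ or $3$.
\end{lemma}

\begin{proof}
A loop in either graph is a nugatory crossing. It can be removed without changing the other signs, contradicting minimality.

For the second statement, we may assume that the exceptional edge $e$ is negative in $\Gamma$ and all other edges are positive. If $e$ lies on a $2$--cycle in either graph, a flype makes this cycle bound a face. A second Reidemeister move then removes both edges, again contradicting minimality.

So suppose that $e$ lies on a triangle $T$ in $\Gamma$ and on a triangle $T^*$ in $\Gamma^*$. The closed curves $T$ and $T^*$ cross an even number of times. Hence $T^*$ crosses $e$, exactly one other edge $f$ of $T$, and one edge $h$ that is not in $T$. Let $g$ be the third edge of $T$, and let $u$ be the common endpoint of $e$ and $f$.

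Let $Z$ be the part of $\Gamma$ on the same side of $T^*$ as $u$. It is attached to the rest of $\Gamma$ only by $h$ and by the edges $e, f$ at $u$. Since $u$ is not a cut vertex, all of $Z - u$ lies on the same side of $T$ as $h$. Thus $Z$ is in series with $h$, and after a flype we may assume that $e, f, h$ are the only edges at $u$. The side of $T$ that does not contain $h$ now holds a subgraph, possibly empty, attached only at the ends of $g$. After flyping $g$ past it, we may also assume that $T$ bounds a face.

The signs at the trivalent vertex $u$ are not all equal, so a third Reidemeister move applies. It replaces $e, f, h$ by three edges joining their far ends in pairs. The edge joining the far ends of $f$ and $h$ is positive, and the other two are negative. One of the negative edges joins the far ends of $e$ and $f$, and it bounds a bigon face together with $g$. Cancel these two edges by a second Reidemeister move. The new graph has exactly one negative edge, and two fewer edges than $\Gamma$. This contradicts minimality.
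\end{proof}

It remains to decide when the surfaces we have found are orientable.

\begin{proof}[Proof of Theorem \ref{thm:neuwirth}]
We begin with an observation. If a state surface of a knot diagram is orientable, then the boundary orientation makes every resolution the oriented one, so the state is the Seifert state. In particular, if a knot diagram has a crossing, at most one of its two checkerboard surfaces is orientable. With Theorem \ref{thm:essential}, this recovers the fact that a reduced alternating knot diagram with a crossing has a non-orientable essential checkerboard surface.

Suppose that $K$ is almost alternating, and choose $D$ and $\Gamma$ as in Lemma \ref{lemma:minimal}. Then $D$ is reduced, and it has a crossing because $K$ is non-trivial. If $D$ is alternating, we are done.

If $\Gamma$ has a cut vertex, then $K = K_1 \# K_2$, where $K_2$ comes from the side that does not contain the exceptional edge. Thus $K_2$ has a reduced alternating diagram with a crossing, and it bounds a non-orientable essential surface. A minimal genus Seifert surface for $K_1$ is essential. By Theorem \ref{thm:sum}, the boundary connected sum of these two surfaces is a non-orientable essential surface for $K$.

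In the remaining case, Lemma \ref{lemma:minimal} and Theorem \ref{thm:essential} show that one checkerboard surface $F$ of $D$ is essential. If $F$ were orientable, it would come from the Seifert state. The crossing signs of $D$ would then agree with the edge signs of its graph, up to one overall reversal. So all crossings but one would have the same sign, and $K$ or its mirror image would be almost positive. Hence $F$ is non-orientable.

Finally, let $K$ be a prime knot of Turaev genus one. By a theorem of Kim \cite{kim}, either $K$ is almost alternating, or $K$ has a diagram in which the all--$A$ or the all--$B$ state has a state graph without loops. We have dealt with the first case. In the second case, that state surface is essential by \cite{ozawa}, or by Corollary \ref{cor:states}. If it were orientable, its state would be the Seifert state, and $K$ or its mirror image would be positive. So it is non-orientable, as required.
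\end{proof}

\end{document}
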